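# Fencing In the Flow: A Constant-Factor Algorithm for Planar Group Steiner Forest

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *group Steiner forest* problem we are given an edge-weighted graph and pairs of vertex sets, called groups. We must find a cheapest subgraph that contains, for each pair, a path from one group to the other. We study the planar version, in which each group lies on a face of its own. Bateni, Demaine, Hajiaghayi and Marx (STOC 2016) gave an approximation scheme for the corresponding tree problem and showed that the forest problem is APX-hard. To our knowledge, only polylogarithmic approximations were known for it.

We give a constant-factor approximation algorithm that runs in expected polynomial time. The guarantee also holds when pairs may be left unconnected at a penalty. The natural flow relaxation has an integrality gap of $\Omega(\log n/\log\log n)$ on these instances, so we strengthen it during the algorithm, with inequalities derived from the planar structure of the fractional flows.

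## 1 Introduction

A *Steiner forest* is a subgraph that connects each of a given list of vertex pairs. A cheapest one can be approximated within a factor of 2 in general graphs [2, 16], and there is a polynomial time approximation scheme (PTAS) in planar graphs [7].

Often the objects to be connected are larger than single vertices. A module on a circuit board offers several equivalent pins along its boundary, and a wire may end at any of them but may not pass through the module. This leads to the *group Steiner forest* problem, also called set connectivity or generalized connectivity [3, 10]. Each demand is a pair of groups, and any path between the two groups serves it.

Planarity of the graph alone does not give a constant ratio. Even the rooted case, *group Steiner tree*, is hard to approximate within $\log^{2-\epsilon} n$ on trees, unless NP has quasi-polynomial Las Vegas algorithms [18]. In the application above, however, the groups also respect the embedding, since each lies on its own face. For such instances Demaine, Hajiaghayi and Klein [12] gave an $O(\log n\,(\log\log n)^{O(1)})$-approximation for the tree problem. Bateni, Demaine, Hajiaghayi and Marx [6] improved this to a PTAS.

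The forest problem behaves differently. It is shown in [6] to be APX-hard, even when the graph has treewidth 3 and every group is a vertex or an edge. So a constant ratio is the most one can hope for. To our knowledge it has remained open whether any constant ratio is achievable. We show that one is.

### 1.1 Other Related Work

Garg, Konjevod and Ravi [15] gave the first polylogarithmic approximation for group Steiner tree in general graphs. For group Steiner forest with $k$ demands, Chekuri, Even, Gupta and Segev [10] obtained the ratio $O(\log^2 n\log^2 k)$.

In planar digraphs, Friggstad and Mousavi [14] gave an $O(\log k)$-approximation for directed Steiner tree. Chekuri and Jain [11] gave a polylogarithmic approximation for directed Steiner forest. The latter applies to our problem when each group serves only as a source or only as a sink. Prize-collecting Steiner problems in planar graphs, without groups, are studied in [5].

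We use several known techniques. Buying the edges that cut the planar dual into shallow pieces is a step of Klein's framework [20]. We perform it with a low-diameter decomposition [21, 1, 13], using the LP values as lengths. Representing a planar flow by face potentials goes back to Hassin [19]. Using a rounding algorithm as a separation oracle is the *round-or-cut* method [9, 4]. Penalties are handled by threshold rounding [8].

### 1.2 Our Contributions

- In Section 3 we show that the flow relaxation of planar group Steiner forest has integrality gap $\Omega(\log n/\log\log n)$, even when the graph is a path.
- In Section 4 we give an $O(1)$-approximation for planar group Steiner forest and its prize-collecting version. Groups may have any size, may overlap, and may occur in any number of demands. We make no attempt to optimize the constant.

## 2 Preliminaries

Let $G=(V,E)$ be an undirected graph with nonnegative integer costs $c$, and with a family of nonempty subsets of $V$ called *groups*. The graph $G^+$ is obtained by adding one new vertex for each group, called its *terminal*, and joining it to every member of the group. The new edges are called *ports*.

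The instance is *planar* if $G^+$ is planar. This holds whenever $G$ is a plane graph whose groups lie on distinct faces. Singleton groups can always be added.

A *demand* is a pair $(s_i,t_i)$ of distinct terminals. A *route* for it is a simple $s_i$–$t_i$ path in $G^+$ with no terminal as an internal vertex. A set $X\subseteq E$ *serves* the demand if it contains all the non-port edges of some route.

**Planar Group Steiner Forest (PGSF).** Given a planar instance and demands $(s_i,t_i)$, find a cheapest $X\subseteq E$ that serves every demand.

**Prize-Collecting PGSF.** Each demand also has a nonnegative integer penalty $p_i$. Find $X\subseteq E$ minimizing $c(X)$ plus the penalties of the demands that $X$ does not serve.

We solve the second problem and write OPT for its optimum. We may assume that $G$ is connected. Indeed, we can join consecutive neighbors around each terminal, and then join the components, while keeping $G^+$ planar. Each new edge is given a cost larger than $\sum_i p_i$, so a solution that uses one can be replaced by the empty set. We fix an embedding of $G^+$ in the sphere. Each terminal then lies inside a face of $G$.

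**The flow relaxation.** For a bound $B$, the system $\mathrm{LP}(B)$ has variables $x_e\in[0,1]$ for $e\in E$, and a value $y_i\in[0,1]$ and a flow $f^i$ for each demand. Its constraints are as follows.

- $f^i$ is an $s_i$–$t_i$ flow of value $y_i$ in $G^+$. Ports carry flow only out of $s_i$ or into $t_i$.
- On each edge $e\in E$, the total flow of $f^i$ in the two directions is at most $x_e$.
- $c\cdot x+\sum_i p_i(1-y_i)\le B$.

An *integral point* is a 0/1 solution in which each $f^i$ is zero or a route. Let $\mathcal P_B$ be the convex hull of the integral points. It is nonempty exactly when $B\ge \mathrm{OPT}$. We write $x(C)=\sum_{e\in C}x_e$, and $f^i(Q)$ for the total flow on a set $Q$ of ports.

We need two published results. The first is the planar case of the strong-diameter decomposition theorem for minor-free graphs.

**Theorem 2.1** ([1, 13]). *There is a constant $\kappa\ge1$ with the following property. Given a planar graph with nonnegative edge lengths $\ell$ and a number $\theta>0$, one can sample in polynomial time a partition of the vertices such that each part induces a connected subgraph of diameter at most $\theta$, and each edge $e$ joins different parts with probability at most $\kappa\ell_e/\theta$.*

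The second is the ellipsoid method.

**Theorem 2.2** ([17, Section 6.4]). *Let $P\subseteq\mathbb R^N$ be the convex hull of a set of 0/1 points. Suppose that an oracle, given a rational point, either confirms that it is in $P$ or returns an inequality of encoding length at most $L$ that is valid for $P$ and violated by the point. Then one can find a point of $P$, or conclude that $P$ is empty, with time and number of oracle calls polynomial in $N$ and $L$.*

## 3 Shortcomings of Prior Approaches

*Contracting the groups.* Contraction gives an ordinary Steiner forest instance. However, a path for one demand may now enter another group at one member and leave it at a different member. Joining those two members in $G$ can be arbitrarily expensive.

*Rounding the flow relaxation.* The classical Steiner forest algorithms [2, 16] compare their cost with the flow relaxation. With groups, this comparison cannot give a constant.

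**Proposition 3.1.** *The flow relaxation of PGSF has integrality gap $\Omega(\log n/\log\log n)$ on paths with unit costs.*

*Proof.* Take a path with $m^m$ edges and call it a *block*. Recursively divide every block with more than one edge into $m$ equal sub-blocks. Let $v_0,\dots,v_m$ be the division points of a block, including its ends. Create one group of the even-indexed points, one group of the odd-indexed points, and a demand between them.

Draw the terminals of even groups above the path and those of odd groups below it. No member of a block's groups lies strictly inside one of its sub-blocks. So the terminals can be nested without crossings, and the instance is planar.

Each demand can send $1/m$ along each of its sub-blocks. Thus $x\equiv1/m$ is feasible, at cost $m^{m-1}$.

An integral solution must buy a whole sub-block of every divided block. By induction, it omits at most $(m-1)^j$ edges of a block of length $m^j$. Its cost is therefore at least $(1-1/e)m^m$. The gap is $\Omega(m)$, and $n=m^m+1$. ∎

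In this example every demand is spread thinly over many disjoint routes. Our algorithm uses such spreading to find a valid inequality that the fractional solution must satisfy.

## 4 Planar Group Steiner Forest

### 4.1 Algorithm

Given a solution of $\mathrm{LP}(B)$, we first buy a set $F$ of cost $O(B)$ that cuts the dual of $G$ into pieces of small diameter with respect to $x$. We then contract $F$. If a constant fraction of a demand's flow passes through one vertex, we split the demand at that vertex. This leaves a collection of *requests*, each with a flow that is spread thinly between its two ends.

Because the dual diameter is small, a constant fraction of each request's flow can be enclosed by a *fence*, which is an edge set of much smaller $x$-weight. Suppose an integral solution routes a request inside its fence and buys no edge of the fence. We show that the request then has a path in the solution that is almost its own: each edge is claimed by at most two such requests.

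This gives a linear inequality that is valid for $\mathcal P_B$. If the fractional solution satisfies it, we can afford a separate shortest path for every request. If not, we have a separating hyperplane.

Throughout, $\theta=1/60000$.

---

**Algorithm 1. Round or Cut.**

**Input:** A solution $(x,y,f)$ of $\mathrm{LP}(B)$.

**Output:** A solution of cost $O(B)$, or an inequality separating $(x,y,f)$ from $\mathcal P_B$.

1. *Clusters.* In the dual graph $G^*$, give each edge $e$ length $x_e$ and delete the edges longer than $\theta$. Use Theorem 2.1 to partition the faces of $G$ into *clusters*. For a cluster $R$, let $E_R$ be the set of undeleted edges with both sides in $R$. Let $F=E\setminus\bigcup_R E_R$. Resample until $c(F)\le 2\kappa B/\theta$. Let $\bar G=G/F$, keeping all terminals and ports attached to it.

2. *Requests.* For each demand $i$ with $y_i\ge1/2$, decompose $f^i$ into weighted routes, discarding cycles. Map these routes to $\bar G$ and shortcut them to simple paths with the same ports.
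   - If some vertex $v$ of $\bar G$ lies on paths of total weight at least $y_i/100$, choose one such $v$. Create the *hub requests* $(s_i,v)$ and $(t_i,v)$, with *hub* $v$.
   - Otherwise, create the *direct request* $(s_i,t_i)$.

   Discard a hub request $(s,v)$ if $s$ has a port to $v$. Among requests with the same two ends, keep only one. The demand that created a request $\rho$ is its *owner* $i(\rho)$.

3. *Zones.* For each request $\rho$, compute the disk $Z_\rho$, the port set $Q_\rho$ and the fence $C_\rho$ of Section 4.2.3.

4. *Paths.* For a direct request $\rho=(s,t)$, let $P_\rho$ be a cheapest path in $\bar G$ from a neighbor of $s$ to a neighbor of $t$.

   For a hub request $\rho=(s,v)$, let $A_\rho$ consist of the neighbors of $s$ and of all vertices $u$ in the interior of $Z_\rho$ such that $(s,u)$ is a request. Let $P_\rho$ be a cheapest path in $\bar G$ from $v$ to $A_\rho$.

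   In both cases put $d_\rho=c(P_\rho)$.

5. *Test.* If
$$\sum_\rho d_\rho\Big(f^{i(\rho)}(Q_\rho)-x(C_\rho)\Big)\le 2\,c\cdot x, \tag{$*$}$$
   return $F\cup\bigcup_\rho P_\rho$. Otherwise return $(*)$, read as a linear inequality in the variables $x$ and $f$.

---

### 4.2 Analysis

**Notation.** For a cluster $R$, let $H_R$ be the subgraph of $\bar G$ whose edges are $E_R$ and whose vertices are the images of the vertices on faces of $R$. Let $H_R^+$ be $H_R$ together with the terminals that lie in faces of $R$ and their ports. In a dual walk, crossing an edge $e\in E$ has length $x_e$, and crossing a port has length zero.

#### 4.2.1 Clusters and Requests

**Lemma 4.1.**

*(a) Any two distinct vertices of $\bar G$ are separated by a cut of $x$-weight at most $3\theta$.*

*(b) $H_R$ is connected, and each component of $\bar G-E_R$ contains exactly one vertex of $H_R$.*

*(c) $H_R^+$ has an embedding in the sphere in which any two faces are joined by a dual walk of length at most $\theta$.*

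*Proof.* By planar duality, the cycle matroids of $\bar G=G/F$ and $G^*-F$ are dual to each other. The components of $G^*-F$ are the graphs $(R,E_R)$.

(a) Take a shortest-path tree in each component of $G^*-F$. The edges of $\bar G$ outside these trees form a spanning tree of $\bar G$. Choose an edge $e$ of this spanning tree on the path between the two given vertices. Its fundamental cut separates them. That cut is the fundamental cycle of $e$ in the dual, so its weight is at most $x_e+2\theta\le3\theta$.

(b) The boundary walk of a face of $R$ uses only edges of $E_R\cup F$, so it maps to a closed walk in $H_R$. Since $(R,E_R)$ is connected, so is $H_R$.

Every component of $\bar G-E_R$ meets $H_R$, because $\bar G$ is connected. If a component met $H_R$ twice, some cycle of $\bar G$ would have edges both inside and outside $E_R$. But a cycle of $\bar G$ is a minimal cut of $G^*-F$, and hence lies in one component of that graph.

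(c) Start from $G$ together with the terminals in faces of $R$ and their ports. Mark the faces of this graph that lie within faces of $R$. Any two marked faces are joined by a dual walk of length at most $\theta$ that crosses only ports and edges of $E_R$.

Contract the edges of $E\setminus E_R$ one at a time, deleting those that have become loops. By (b), the result is $H_R^+$. These operations can only merge faces, so they preserve the dual walks above. Every remaining edge had marked faces on both sides. Hence every face of the result contains a marked face. ∎

The vertex of $H_R$ in the same component of $\bar G-E_R$ as $u$ is called the *gate* of $u$. Every path in $\bar G$ from $H_R$ to $u$ contains this gate. Also, a simple path of $\bar G$ with both ends in $H_R$ stays in $H_R$.

Each request $\rho=(s,t)$ comes with an $s$–$t$ flow $g_\rho$. For a direct request, we add up all the weighted paths of its owner. For a hub request, we take the owner's paths through the hub $t$ and add up their portions between $s$ and $t$, directed away from $s$.

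We then cancel opposite flows and directed cycles. The resulting flow is acyclic and respects the capacities $x$. On the ports at $s$ it is bounded by $f^{i(\rho)}$. Let $\varphi_\rho$ be its value. Then
$$\varphi_\rho\ge\frac1{200},\qquad\text{and hence}\qquad 3\theta\le\frac{\varphi_\rho}{100}. \tag{1}$$

The *cluster of $\rho$* is the cluster of the face containing $s$. The terminal of the owner other than $s$ is called the *partner* of $\rho$.

**Lemma 4.2.** *Let $\rho=(s,t)$ be a request with cluster $R$ and partner $s'$.*

*(a) At most $\varphi_\rho/100$ units of $g_\rho$ pass through any vertex other than $s$ and $t$.*

*(b) If $s'$ is not in $H_R^+$, then $\rho$ is a hub request, and every route between $s$ and $s'$ through $\bar G$ contains $t$.*

*(c) The flow $g_\rho$ is supported on $H_R^+$.*

*Proof.* (a) For a direct request this holds by construction. For a hub request, flow through a vertex $u\ne t$ of $\bar G$ continues to $t$. By Lemma 4.1(a) and (1), its amount is at most $3\theta\le\varphi_\rho/100$.

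(b) The neighbors of $s'$ lie in $H_{R'}$ for some $R'\ne R$. This is a connected subgraph of $\bar G-E_R$, so they have a common gate $w$ in $H_R$. Every route between $s$ and $s'$ contains $w$. Therefore the owner created hub requests. Its paths through the hub $t$ have weight $\varphi_\rho>3\theta$, and they all contain $w$. Lemma 4.1(a) forces $w=t$.

(c) For a direct request, $t=s'$ is in $H_R^+$ by (b). If a hub $t$ were outside $H_R$, all the flow would pass through its gate, contradicting (a). So in both cases the simple paths that define $g_\rho$ stay in $H_R^+$. ∎

#### 4.2.2 Lanes and Fences

For each cluster, fix the embedding of Lemma 4.1(c) and one of its faces $o$. In this subsection we fix a request $\rho=(s,t)$ with cluster $R$. We write $H=H_R$, $H^+=H_R^+$, $g=g_\rho$ and $\varphi=\varphi_\rho$.

The vertices of $H$ other than $t$ are called *free* for $\rho$. Terminals are never free. Since $s$ and $t$ are not adjacent, every edge that carries flow has a free end.

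The scaled flow $100g/\varphi$ is conserved modulo 100 at every vertex, including $s$ and $t$. Hence there is a *potential*
$$\pi:\{\text{faces of }H^+\}\to\mathbb R/100\mathbb Z$$
that increases by $100g(e)/\varphi$ when we cross an edge $e$ from the right of its flow to the left. The *arc* of $e$ is the arc of this length that is swept out on the circle.

We shift $\pi$ so that $\pi(o)\in(0,1)$ and no face has an integer potential. A value is *regular* if it is not the potential of a face.

As we go around a vertex other than $s$ and $t$, the potential rises and falls by equal total amounts. By Lemma 4.2(a), each amount is at most 1. This gives the following property.

> **(P)** At any vertex other than $s$ and $t$, the arcs of the incident edges and the potentials of the incident faces all lie in one arc of length at most 1.

For a regular value $\alpha$, the *lane* $L(\alpha)$ is the set of edges whose arcs contain $\alpha$, directed as in $g$. Around $s$, the potential travels monotonically once around the circle. So exactly one edge of $L(\alpha)$ leaves $s$, and similarly exactly one enters $t$.

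Around any other vertex, the potential passes $\alpha$ equally often in the two directions. There the in-degree of $L(\alpha)$ equals its out-degree. Since $g$ is acyclic, $L(\alpha)$ is a simple $s$–$t$ path.

Let $1\le\alpha<\beta\le99$ be regular, with $\beta-\alpha>1$. By (P), the lanes $L(\alpha)$ and $L(\beta)$ are internally disjoint, so they form a cycle. Crossing an edge changes whether the potential is in $(\alpha,\beta)$ exactly when the edge is on this cycle.

Thus the faces with potential in $(\alpha,\beta)$ form one side of the cycle. We denote this closed disk by $D(\alpha,\beta)$. It does not contain the face $o$.

**Lemma 4.3.** *For each integer $\alpha\in[21,79]$ we can compute a set $C(\alpha)\subseteq E(H)$ with $x(C(\alpha))\le3\theta$ and the following property. Every walk on free vertices that lies in $D(\alpha-2,\alpha+2)$ and joins its two bounding lanes uses an edge of $C(\alpha)$.*

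*Proof.* Write $D=D(\alpha-2,\alpha+2)$. Call a face an *$s$-face* if a dual walk of length at most $\theta$, using only faces of $D$, joins it to a face incident with $s$. Define *$t$-faces* in the same way.

Let $\mathcal F$ be the set of faces incident with internal vertices of $L(\alpha)$. By (P), their potentials are within 1 of $\alpha$.

From a face of $\mathcal F$, follow a dual walk of length at most $\theta$ towards $o$. Stop at the first face incident with $s$ or $t$. Until then, the walk crosses no port that carries flow. So the potential changes by at most $100\theta/\varphi\le1/3$. It follows that the walk stays in $D$, and must stop before reaching $o$. Hence every face of $\mathcal F$ is an $s$-face or a $t$-face.

The set $\mathcal F$ is connected in the dual. It contains a face incident with $s$ and a face incident with $t$. So either some face of $\mathcal F$ has both types, or an $s$-face and a $t$-face of $\mathcal F$ are adjacent. Every edge of $H^+$ has length at most $\theta$. We therefore obtain a dual walk within $D$, of length at most $3\theta$, from a face incident with $s$ to a face incident with $t$. Let $C(\alpha)$ be the edges of $H$ that it crosses.

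This dual walk gives a curve from $s$ to $t$ in $D$. Apart from its ends, the curve meets $H^+$ only in the interiors of the edges it crosses.

A walk as in the statement joins the two components of $\partial D\setminus\{s,t\}$ inside $D$, so it meets the curve. It avoids $s$, $t$ and all ports. Therefore it uses an edge of $C(\alpha)$. ∎

For integers $21\le\alpha<\beta\le79$ with $\beta-\alpha\ge8$, define the *fence*
$$C(\alpha,\beta)=C(\alpha)\cup C(\beta).$$
Its $x$-weight is at most $6\theta$.

**Lemma 4.4.** *A walk on free vertices that starts in $D(\alpha+2,\beta-2)$ and avoids $C(\alpha,\beta)$ stays in the interior of $D(\alpha-2,\beta+2)$.*

*Proof.* The larger disk is the union of the smaller disk and the two strips $D(\alpha-2,\alpha+2)$ and $D(\beta-2,\beta+2)$. By (P), the two strips share no free vertex, and the walk starts in the interior of the larger disk.

Suppose the walk reaches the boundary of the larger disk, and stop it the first time it does so. Its portion from the last visit to the smaller disk lies in one strip and joins the two lanes bounding that strip. This contradicts Lemma 4.3. ∎

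#### 4.2.3 Zones

The disks $D(23,47)$ and $D(53,77)$ have disjoint interiors. So we can choose $(\alpha,\beta)\in\{(25,45),(55,75)\}$ such that the partner of $\rho$ is not a vertex in the interior of $D(\alpha-2,\beta+2)$. With this choice, define
$$Z_\rho=D(\alpha-2,\beta+2),\qquad C_\rho=C(\alpha,\beta).$$
We call $Z_\rho$ the *zone* of $\rho$. Let $Q_\rho$ be the set of first edges of the lanes $L(\gamma)$ with $\alpha+2\le\gamma\le\beta-2$. These are ports from $s$ to free vertices of $D(\alpha+2,\beta-2)$.

The arcs of the ports in $Q_\rho$ cover an interval of length 16, so $g(Q_\rho)\ge0.16\,\varphi$. By (1), we also have $x(C_\rho)\le6\theta\le0.02\,\varphi$. At the input point of Algorithm 1, therefore,
$$f^{i(\rho)}(Q_\rho)-x(C_\rho)\ \ge\ 0.14\,\varphi\ \ge\ \frac1{1500}. \tag{2}$$

The boundary of $Z_\rho$ is a cycle of $H^+$ that contains no terminal other than ends of $\rho$. We will use the following consequence.

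> **(T)** A terminal adjacent to a vertex in the interior of $Z_\rho$ is either an end of $\rho$ or itself lies in the interior of $Z_\rho$.

For requests $\sigma$ and $\rho$ with the same cluster, write $\sigma\prec\rho$ if an end of $\sigma$ lies in the interior of $Z_\rho$. From now on, a superscript shows which request a lane, disk or fence belongs to.

**Lemma 4.5.** *The relation $\prec$ is acyclic.*

*Proof.* It suffices to show that $\sigma\prec\rho$ implies $D^\sigma(5,95)\subsetneq D^\rho(5,95)$. Let $p$ be an end of $\sigma$ in the interior of $Z_\rho$.

Call a lane of $\sigma$ *bad* if it uses an edge of $C^\rho(21,79)$, or if $\rho$ has a hub and this hub is an internal vertex of the lane. Otherwise call it *good*.

An edge $e$ lies on $L^\sigma(\gamma)$ for a set of values $\gamma$ of measure at most $100x_e/\varphi_\sigma$. By (P), a vertex is internal to $L^\sigma(\gamma)$ for a set of measure at most 1. So the values of the bad lanes have measure at most
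$$600\theta/\varphi_\sigma+1\le3.$$

Traverse a good lane starting from $p$. Its first internal vertex is adjacent to $p$, so it lies in $Z_\rho\subseteq D^\rho(23,77)$. All its internal vertices are free for $\rho$. By Lemma 4.4, they lie in the interior of $D^\rho(19,81)$. Every edge of the lane is incident with an internal vertex, so the whole lane lies in $D^\rho(19,81)$.

The interval $(1,5)$ has measure 4. Hence it contains a value $a$ for which $L^\sigma(a)$ and $L^\sigma(100-a)$ are both defined and good. The boundary of $D^\sigma(a,100-a)$ then lies in $D^\rho(19,81)$.

The complement of $D^\rho(19,81)$ is connected, misses this boundary, and contains $o$. So it is disjoint from $D^\sigma(a,100-a)$. We conclude that
$$D^\sigma(5,95)\subseteq D^\sigma(a,100-a)\subseteq D^\rho(19,81)\subsetneq D^\rho(5,95).$$
The last inclusion is strict because the two disks have different boundaries. ∎

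**Lemma 4.6.** *The set $F\cup\bigcup_\rho P_\rho$ serves every demand with $y_i\ge1/2$.*

*Proof.* Each vertex of $\bar G$ is a connected component of $(V,F)$, so we may work in $\bar G$.

We claim that for every hub request $\rho=(s,v)$, the chosen paths connect $v$ to a neighbor of $s$. The path $P_\rho$ ends either at such a neighbor or at the hub of a request $(s,u)\prec\rho$. The claim follows by induction, using Lemma 4.5.

A demand that was split at $v$ therefore has both of its groups connected to $v$. A demand that was not split is served by the path of the direct request with the same ends. ∎

#### 4.2.4 Validity of the Inequality

**Lemma 4.7.** *Inequality $(*)$ holds at every point of $\mathcal P_B$.*

*Proof.* Keep the requests, zones, fences and numbers $d_\rho$ fixed. It suffices to check $(*)$ at an integral point. Let $X$ be its edge set.

Call $\rho$ *active* if, at this point, its owner has a route that uses a port of $Q_\rho$, and $X\cap C_\rho=\emptyset$. An active request contributes $d_\rho$ to the left side of $(*)$. Any other request contributes at most zero. So we must show that
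$$\sum_{\rho\text{ active}}d_\rho\le2c(X). \tag{3}$$

*Assigning paths.* Let $\rho=(s,t)$ be active, with cluster $R$ and partner $s'$. Map the route of its owner to $\bar G$. Shortcut it to a simple path $W$ from $s$ to $s'$ with the same ports.

Consider the subgraph of $H_R$ formed by the vertices that are free for $\rho$ and the edges of $X$ between them. Let $K_\rho$ be its component containing the second vertex of $W$. By Lemma 4.4,
$$K_\rho\text{ lies in the interior of }Z_\rho. \tag{4}$$

We claim that $W$ contains $t$. This is immediate for a direct request, and it follows from Lemma 4.2(b) if $s'\notin H_R^+$. In the remaining case, $\rho$ is a hub request and $W$ lies in $H_R^+$. If $W$ avoided $t$, all its internal vertices would be in $K_\rho$. By (4) and (T), $s'$ would then lie in the interior of $Z_\rho$, contrary to the choice of the zone.

Let $W_\rho$ be the portion of $W$ from $s$ to $t$. It lies in $H_R^+$, and its internal vertices are in $K_\rho$. Define a subpath $Y_\rho$ as follows.

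- If $\rho$ is direct, $Y_\rho$ is $W_\rho$ without its two ports.
- If $\rho$ is a hub request, $Y_\rho$ is the portion of $W_\rho$ from its last vertex in $A_\rho$ to $t$. Such a vertex exists, because the second vertex of $W_\rho$ is a neighbor of $s$.

In both cases $Y_\rho\subseteq X$ and $c(Y_\rho)\ge d_\rho$.

*Disjointness.* To prove (3), it is enough to show that the paths $Y_\rho$ of active direct requests are pairwise edge-disjoint, and that the same holds for active hub requests.

Suppose that $\rho\ne\sigma$ are active requests of the same kind and that $e\in Y_\rho\cap Y_\sigma$. They have the same cluster, since the sets $E_R$ are disjoint. We show that $\sigma\prec\rho$. By symmetry, $\rho\prec\sigma$ will also hold, contradicting Lemma 4.5.

First let both requests be direct. Then $K_\rho$ contains $e$, and hence all internal vertices of $W_\sigma$. Some end of $\sigma$ is not an end of $\rho$. By (4) and (T), it lies in the interior of $Z_\rho$.

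Now let $\rho=(s,v)$ and $\sigma=(r,u)$ be hub requests. Every end of $e$ other than $v$ is in $K_\rho$. There are three cases.

*Case 1: $v$ is not an internal vertex of $W_\sigma$.* Then all internal vertices of $W_\sigma$ are in $K_\rho$. If $u\neq v$, then $u\in K_\rho$ as well, and (4) gives $\sigma\prec\rho$. If $u=v$, then $r\ne s$, and (T) gives $\sigma\prec\rho$.

*Case 2: $v$ is internal to $W_\sigma$, and $e$ lies between $v$ and $u$.* Then $u\in K_\rho$, so $\sigma\prec\rho$.

*Case 3: $v$ is internal to $W_\sigma$, and $e$ lies between $r$ and $v$.* Here $v\in K_\sigma$, so $v$ lies in the interior of $Z_\sigma$. If $r=s$, then $v\in A_\sigma$. The path $Y_\sigma$ would start at $v$ or later, and could not contain $e$. So $r\ne s$. Since $r$ is adjacent to a vertex of $K_\rho$, (T) gives $\sigma\prec\rho$. ∎

#### 4.2.5 The Approximation Guarantee

**Lemma 4.8.** *Algorithm 1 runs in expected polynomial time. It returns either a solution of total cost $O(B)$, or an inequality that is valid for $\mathcal P_B$ and violated by its input.*

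*Proof.* Each edge is put in $F$ with probability at most $\kappa x_e/\theta$. This includes the edges with $x_e>\theta$, since $\kappa\ge1$. By Markov's inequality, each trial of Step 1 succeeds with probability at least $1/2$. The other steps require only flow decompositions, face potentials and shortest paths.

If $(*)$ fails, the conclusion follows from Lemma 4.7. If it holds, then (2) gives
$$\sum_\rho d_\rho\le3000\,c\cdot x\le3000B.$$
By Lemma 4.6, only demands with $y_i<1/2$ can be unserved. Their penalties sum to at most $2\sum_ip_i(1-y_i)\le2B$. The total cost is thus at most $(2\kappa/\theta+3002)B$. ∎

**Theorem 4.9.** *Prize-collecting PGSF has an algorithm that runs in expected polynomial time and always returns a solution of cost $O(\mathrm{OPT})$.*

*Proof.* For $B=0,1,2,4,\dots$, run the algorithm of Theorem 2.2 on $\mathcal P_B$. If a queried point violates $\mathrm{LP}(B)$, answer with a violated constraint. Otherwise run Algorithm 1 on the point. If it returns an inequality, use that as the answer. If it returns a solution, output the solution and stop.

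Every answer is a correct separation. The coefficients of $(*)$ are integers obtained by adding and subtracting polynomially many edge costs. So its encoding length is polynomial in the size of the instance.

On a point of $\mathcal P_B$, Algorithm 1 must return a solution. If the ellipsoid method outputs such a point, we run Algorithm 1 on it. Thus each round either yields a solution of cost $O(B)$ or proves that $\mathcal P_B$ is empty.

The second outcome is impossible once $B\ge\mathrm{OPT}$. We therefore stop with $B\le2\,\mathrm{OPT}$, after polynomially many rounds. ∎

**Corollary 4.10.** *Planar group Steiner forest has a constant-factor approximation algorithm that runs in expected polynomial time.*

*Proof.* Given a feasible instance, set every penalty to $c(E)+1$ and apply Theorem 4.9. If the output pays a penalty, replace it by $E$, which is feasible and cheaper. ∎

## 5 Conclusion and Future Work

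We have shown that planar group Steiner forest, with or without penalties, can be approximated within a constant factor, although its flow relaxation has an unbounded gap. By the APX-hardness result of [6], this is best possible up to the value of the constant.

Our constant is large, and it would be useful to find a combinatorial algorithm with a small ratio. The proof relies on planar duality throughout. We do not know whether a constant ratio is possible when $G^+$ only excludes a fixed minor.
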